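\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\sM}{\mathsf M}
\newcommand{\cyc}{\mathsf c}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
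\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spec}{spec}

\title[Valence-bond crystal on the kagome lattice]
{Valence-bond crystal order in large-$n$ kagome antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nearest-neighbour antiferromagnet on the kagome lattice,
with spins in the defining representation of $\mathrm O(n)$ or
$\mathrm{Sp}(n/2)$, is a valence-bond crystal for all large enough $n$.
Every translation-invariant ground state has long-range order, and there are
twelve distinct periodic ground states in which resonating hexagons form a
honeycomb pattern with a 36-site unit cell. This is the crystal proposed by
Marston and Zeng and by Nikoli\'c and Senthil. In particular, the spin liquid
seen in simulations of the $\mathrm O(n)$ model cannot persist to large $n$.
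The proof combines an effective dimer Hamiltonian, computed to fourth order in
$1/n$, with a Peierls argument based on a repair map for quantum states.
\end{abstract}

\maketitle

\section{Introduction}

The singlet-projector antiferromagnet has Hamiltonian
\be\label{eq:ham}
H=-\sum_{e}Q_e,\qquad Q=\ket s\bra s,\qquad
s=\frac1{\sqrt n}\sum_{i,j=1}^nJ_{ij}\ket{i,j}\in\CC^n\otimes\CC^n,
\ee
where each site of a graph carries a copy of $\CC^n$ and $e$ runs over the
edges. There are two natural choices of $J$. The identity matrix gives the
$\mathrm O(n)$-invariant model of \cite{Kaul}. For even $n$, the standard
symplectic matrix gives the $\mathrm{Sp}(n/2)$-invariant model of \cite{RS91}
with one boson per site. In the second case and for $n=2$ we have
$Q_{xy}=\frac14-\mathbf S_x\cdot\mathbf S_y$, so \eqref{eq:ham} is the
spin-$\frac12$ Heisenberg antiferromagnet.

We study both models on the kagome lattice. The basic question there is
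whether the ground state is a spin liquid, which keeps the symmetries of the
lattice, or a \emph{valence-bond crystal}, in which the singlets order in a
periodic pattern. We answer it for large $n$.

The question has a long history. Marston and Zeng \cite{MZ} argued, for a
fermionic $\mathrm{SU}(N)$ version of the model, that $1/N$ corrections select
arrangements of singlets with as many \emph{perfect hexagons} as possible,
these being hexagons with singlets on three edges. There are infinitely many
such arrangements. Nikoli\'c and Senthil \cite{NS} noted that it was unknown
whether this order survives higher corrections. By formal perturbation theory
in a related effective model they singled out a honeycomb arrangement with a
36-site unit cell. The same crystal appears in series expansions \cite{SH} and
in an effective dimer model \cite{PMS} for $n=2$, although later numerical
work for $n=2$ favours a spin liquid \cite{YHW,SRCH}.

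For \eqref{eq:ham} at larger $n$, the evidence has pointed away from a
crystal. From Monte Carlo simulations of the $\mathrm O(n)$ model, Block
\cite{Block} found that magnetic order is lost by $n=10$, and concluded that
the model appears to remain a spin liquid at large $n$, with no valence-bond
phase. Block, D'Emidio and Kaul \cite{BDK} gave evidence for a $\mathbb Z_2$
spin liquid over a wide range of $n$. In the symplectic case a liquid is also
predicted when the number of bosons per site is a small multiple of $n$
\cite{Sachdev}. We know of no earlier rigorous result on valence-bond order
for these kagome models.

\subsection{Main theorem}

The centres of the hexagons of the kagome lattice form a triangular lattice
$\TT=\mathbb Z\mathbf a_1+\mathbb Z\mathbf a_2$, where $\mathbf a_1,\mathbf a_2$
are unit vectors at angle $60^\circ$. We identify hexagons with points of
$\TT$, which is also the group of translations. Each edge lies on exactly one
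hexagon, so $H=-\sum_fO_f$ with
\[
O_f=\sum_{e\text{ an edge of }f}Q_e .
\]
Let $\LL$ be the sublattice generated by $2\mathbf a_1+2\mathbf a_2$ and
$-2\mathbf a_1+4\mathbf a_2$. It has index 12, so its unit cell has 36 sites,
and it contains $6\TT$. For $a\in\TT/\LL$ the \emph{pattern} $a$ is the function
\be\label{eq:pattern}
o^a_f=0,\ 1,\ 2,\ 3\quad\text{if $f$ is at Euclidean distance }
0,\ 1,\ \sqrt3,\ 2\text{ from }a+\LL,
\ee
respectively. See Figure \ref{fig:crystal}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\clip (-4.1,-2.7) rectangle (4.1,2.7);
\foreach \cx/\cy in {0/0,3/1.732,-3/1.732,3/-1.732,-3/-1.732,0/3.464,0/-3.464}{
 \foreach \ang in {0,60,...,300}{
  \begin{scope}[shift={(\cx,\cy)},rotate=\ang]
   \fill[blue!20] (2.5,0)--(2.25,.433)--(1.75,.433)--(1.5,0)
                  --(1.75,-.433)--(2.25,-.433)--cycle;
  \end{scope}}}
\foreach \ang in {0,60,120}{
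 \foreach \row in {-7,...,6}{
  \draw[gray!70,rotate=\ang] (-7,{(\row+.5)*.866})--(7,{(\row+.5)*.866});}}
\foreach \cx/\cy in {0/0,3/1.732,-3/1.732,3/-1.732,-3/-1.732,0/3.464,0/-3.464}{
 \foreach \ang in {0,60,...,300}{
  \begin{scope}[shift={(\cx,\cy)},rotate=\ang]
   \draw[line width=2.2pt] (1.25,.433)--(1,.866);
   \draw[red,thick] (.5,0)--(.75,.433)--(.25,.433);
  \end{scope}}}
\node at (0,0) {\small 0};
\foreach \ang in {0,60,...,300}{
 \node at (\ang:1) {\small 1};
 \node at ({\ang+30}:1.732) {\small 2};
 \node at (\ang:2) {\small 3};}
\end{tikzpicture}
\caption{The crystal, with the values $o^a_f$. The sites are partitioned into
perfect hexagons (shaded), rails (thick edges) and twelve-site stars (red).}
\label{fig:crystal}
\end{figure}

A state of the infinite system is \emph{periodic} if it is invariant under a
sublattice of finite index. A periodic state is a \emph{ground state} if it
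minimizes the energy per site; this agrees with the usual local stability
condition \cite[Theorem 6.2.58]{BrRo}. An $\LL$-invariant state is
\emph{$\LL$-ergodic} if it is extremal among $\LL$-invariant states. We also
consider the tori $\TT_L=\TT/L\TT$, always with $L$ a multiple of 6 exceeding
an absolute constant.

\begin{theorem}[Valence-bond crystal]\label{thm:main}
There are constants $n_0$ and $C$ such that the following holds for $n\ge n_0$
and either choice of $J$.
\begin{enumerate}[1.,leftmargin=*]
\item Every translation-invariant ground state $\om$ has long-range order:
\be\label{eq:lro}
\Big|\om(O_fO_g)-\frac1{12}\sum_{a\in\TT/\LL}o^a_f\,o^a_g\Big|\le\frac Cn
\qquad\text{for all }f,g\in\TT .
\ee
The same holds for every ground state on $\TT_L$, with the weights
$\frac1{12}$ replaced by a probability vector depending on the state.
\item For every $\LL$-ergodic ground state $\om$ there is a unique pattern $a$
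such that
\[
|\om(O_f)-o^a_f|\le C/n\qquad\text{for all }f\in\TT .
\]
All twelve patterns occur. The hexagons with $o^a_f=3$ resonate:
$|\om(Q_e)-\frac12|\le Cn^{-1/2}$ for each of their six edges.
\item If a periodic ground state is pure, or more generally clustering, then
every translation which preserves it belongs to $\LL$. In particular, there is
no translation-invariant pure ground state.
\end{enumerate}
\end{theorem}

\begin{remark}
Part 3 excludes symmetric spin liquids, as well as crystals with a smaller
unit cell. We do not prove a spectral gap or uniqueness of the ground state
with a given pattern, and we do not determine how the two singlet coverings of
a star are superposed. We do not estimate $n_0$, and the theorem says nothing
about $n=2$.
\end{remark}

\subsection{Background}

Put $\eps=1/n$. As $\eps\to0$, projectors on adjacent edges become orthogonal,
and the ground states are the coverings of the lattice by singlets, or
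\emph{dimers}. That $1/n$ corrections lead to a quantum dimer model is well
known at a formal level \cite{RS89,MSG,SRML}. Here the degeneracy is lifted in
two stages. A perfect hexagon gains energy $6\eps^2$ by resonating between its
two coverings, so such hexagons appear at their maximal density $\frac16$.
This still allows honeycombs, as well as stripes which can slide past each
other. Next, two perfect hexagons at distance 2 gain energy
$\frac{100}3\eps^4$ through a virtual move of four dimers between them, and
this selects the honeycomb. The smallness of $\eps^4$ may explain why the
crystal has not been seen in simulations.

In one dimension, valence-bond order for \eqref{eq:ham} and related chains is
a theorem \cite{NU,ADW,BMNU,BR}. There the limit $\eps\to0$ has only two ground
states. In our setting it has exponentially many, and the energy which selects
the crystal is far smaller than the non-commuting terms of $H$. For the first
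difficulty we use local Schrieffer--Wolff transformations as in \cite{DFFR}.
The counting of perfect hexagons in Section \ref{ssec:dimer} is a local form
of observations in \cite{MZ,NS}.

After these transformations the reference states remain degenerate, and terms
much larger than $\eps^4$ remain near defects. Instead of the contour
expansions of \cite{BKU,DFFR} we use a \emph{repair map}, which removes a
contour by shifting the regions it separates into a common pattern. Such maps
were used for the loop $O(n)$ model by Duminil-Copin, Peled, Samotij and Spinka
\cite{DPSS}, and for the loop representation of quantum spin chains by
Bj\"ornberg and Ryan \cite{BR}. Our map acts directly on quantum states, so it
needs no positivity, which the symplectic model lacks. It gives an energy
inequality, which we turn into a Peierls bound by exponential weights in the
manner of Agmon and Herbst. A related passage from energy inequalities to
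Peierls bounds for eigenstates is due to Yin and Lucas \cite{YL}.

\subsection{Organization of the paper}

Section \ref{sec:frame} rewrites the model in terms of dimers, states the two
main results in that language, Theorems \ref{thm:eff} and \ref{thm:peierls},
and deduces Theorem \ref{thm:main} from them. They are proved in Sections
\ref{sec:eff} and \ref{sec:peierls}, respectively.

\section{Dimer framework}\label{sec:frame}

We work on $\TT_L$ unless stated otherwise. Constants $C$, and those implied
by $O(\cdot)$, do not depend on $n$ or $L$, and $n$ is assumed large. Distance
between hexagons is now graph distance in $\TT_L$. For a set $Z$ of hexagons,
$Z^{[k]}$ is its closed $k$-neighbourhood and $\partial Z=Z^{[1]}\setminus Z$.
We assign each site to one of the two hexagons containing it, in a
translation-invariant way, so that supports of operators are sets of hexagons.

\subsection{Dimer model}\label{ssec:dimer}

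Write $s_{xy}$ for the singlet on sites $x,y$, so that $s_{yx}=\pm s_{xy}$.
Since $J$ is orthogonal and $J^2=\pm1$, for distinct sites we have
\be\label{eq:switch}
Q_{xy}\,(s_{xx'}\otimes s_{yy'})=\pm\eps\,s_{xy}\otimes s_{x'y'},
\qquad \|Q_{xy}Q_{yy'}\|=\eps .
\ee
We call the replacement of the pairs $xx',yy'$ by $xy,x'y'$ a \emph{switch}.

Enlarge the space at a site $x$ to $\CC^n\oplus\CC^4$, with new basis vectors
$\ket{x\to y}$ indexed by the neighbours $y$ of $x$. Extend $Q_e$ by zero.
This does not change $\inf\spec H$: sites occupying the new states act as
vacancies, and deleting terms $-Q_e\le0$ cannot lower the energy. Orient the
edges in a translation-invariant way, and for $e=xy$ put
\[
d_e=\ket{x\to y}\otimes\ket{y\to x},\qquad X_e=\ket{d_e}\bra{s_e},\qquad
N_e=X_eX_e^*,\qquad\text{so that }Q_e=X_e^*X_e .
\]
The projections $N_e$ commute, and adjacent ones are orthogonal. They therefore
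describe a matching, whose edges we call \emph{dimers}. Unmatched sites are
\emph{monomers}. Set
\[
m_x=1-\sum_{e\ni x}N_e,\qquad N=\sum_eN_e,\qquad \sM=\sum_xm_x=3L^2-2N .
\]
For a matching $M$ we write $\ket M=\bigotimes_{e\in M}d_e$.

The unitary $W_e=1-Q_e-N_e+X_e+X_e^*$ exchanges $s_e$ and $d_e$. The edges fall
into six translation classes, each consisting of disjoint edges. Let $W$ be
the product of all the $W_e$, taken class by class in a fixed order. It is a
translation-invariant circuit of depth six. If $e'\neq e$, then $W_{e'}$
commutes with $N_e$, and $\|[W_{e'},Q_e]\|\le C\eps$ by \eqref{eq:switch}. Hence
\be\label{eq:WQ}
\|WQ_eW^*-N_e\|\le C\eps,
\ee
and this difference has bounded support.

If $\cyc$ is an even cycle with perfect matchings $M,M'$, its \emph{flip} is
$Y_\cyc=\pm(\ket M\bra{M'}+\ket{M'}\bra M)$. The signs are translation-invariant
and will be fixed in Section \ref{sec:eff}. We write $T_f$ for the flip of the
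hexagon $f$, and $T=\sum_fT_f$. Also let
\[
k_f=\sum_{e\text{ an edge of }f}N_e,\qquad P_f=\one\{k_f=3\}=T_f^2,\qquad
p_f=\sum_{g\sim f}P_g,\qquad z_f=k_f-p_f-3P_f .
\]
We call $f$ \emph{perfect} if $P_f=1$, and a \emph{bridge} if $p_f=2$. Adjacent
hexagons share a site but no edge, so they cannot both be perfect. It follows
that all the operators $m_x,k_f,T_f$ commute. They generate a commutative
algebra $\cC$, whose elements we treat as random variables.

Each edge of a hexagon $f$ lies in a triangle, whose third vertex we call a
\emph{tip} of $f$.

\begin{lemma}\label{lem:count}
In any matching, the following holds for hexagons containing no monomer.
\begin{enumerate}[(a),leftmargin=*]
\item We have $z_f\ge0$ and $p_f\le2$. If $f$ is a bridge, then its perfect
neighbours are opposite, and its four sites not on them form two dimers on
opposite edges of $f$, called \emph{rails}.
\item Two adjacent hexagons with a common perfect neighbour are not both bridges.
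\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is perfect then $p_f=0$ and $z_f=0$. Otherwise let $v_1,\dots,v_6$ be the
sites of $f$ in cyclic order, and suppose that the neighbouring hexagon through
$v_1$ is perfect. Its dimers cover $v_1$ and the two tips adjacent to $v_1$.
Only four tips remain for $v_2,\dots,v_6$, so $k_f\ge1$. A second perfect
neighbour cannot pass through $v_2$ or $v_6$, since it would be adjacent to
the first. It cannot pass through $v_3$ or $v_5$, since then $v_2$ or $v_6$
would have no available partner. If it passes through $v_4$, the only way to
match both $v_2$ and $v_3$ is to each other, and likewise for $v_5,v_6$. This
proves (a). In (b), the common site of the two bridges would lie on a rail of
each, which is impossible.
\end{proof}

Since $\sum_fz_f=N-9\sum_fP_f$, we have
\be\label{eq:Tsum}
-T=\sum_f\hat\sigma_f-\tfrac19N,\qquad\text{where }
\hat\sigma_f=P_f-T_f+\tfrac19z_f .
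\ee
Let $\beta_f$ be the number of bridges adjacent to $f$, and put
\[
\sigma_f=\hat\sigma_f\,\one\{\text{no monomer on }f\},\qquad
\delta_f=P_f\max(3-\beta_f,0).
\]
By Lemma \ref{lem:count}, $\sigma_f\ge0$, and $\sigma_f=0$ on a hexagon with no
monomer means that $z_f=0$ and $T_f=P_f$. Moreover, away from monomers a
perfect hexagon has $\beta_f\le3$. Given numbers $t,\kappa>0$, to be specified,
the \emph{defect energy} is
\be\label{eq:defect}
\cD_f=\frac14\sum_{x\in f}m_x+t\,\sigma_f+\frac\kappa2\,\delta_f,
\qquad \cD(Z)=\sum_{f\in Z}\cD_f .
\ee

Each pattern $a$ partitions the sites into \emph{tiles}, as in Figure
\ref{fig:crystal}. These are the hexagons with $o^a_f=3$, the two rails of each
hexagon with $o^a_f=2$, and the \emph{stars}, each formed by a hexagon with
$o^a_f=0$ and its six tips. To a tile we attach a subspace: the eigenspace
$\{T_f=1\}$ for a hexagon, the span of $d_e$ for a rail, and the span of the
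two perfect matchings for a star. A state \emph{follows $a$ on $Z$} if, on every
tile of $a$ containing a site assigned to $Z$, it is supported in that subspace.

\begin{lemma}\label{lem:crystal}
The following holds if $r$ is a large enough absolute constant.
\begin{enumerate}[(a),leftmargin=*]
\item In a state which follows a pattern on $f^{[r]}$, we have $\cD_f=0$.
\item For a joint eigenvector of $\cC$ with $\cD(f^{[r]})=0$, there is a unique
pattern $a$ with $k_g=o^a_g$ for all $g\in f^{[10]}$. The vector follows $a$ on
$\{f\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), near $f$ there are no monomers, $k_g=o^a_g$ and $T_g=P_g$. A hexagon with
$o^a_g\le2$ has exactly $o^a_g$ perfect neighbours, and a perfect one is adjacent
to three bridges. So $\cD_f=0$.

In (b), near $f$ there are no monomers, and every hexagon $g$ either has $T_g=1$
or has $k_g=p_g$. If $k_g=0$, then the sites of $g$ are matched along edges of
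its neighbours, so some neighbour carries a dimer. Hence there is a perfect
hexagon within distance 2 of $f$. Each perfect hexagon is adjacent to three
bridges, which by Lemma \ref{lem:count} lie in alternate directions and lead
to three further perfect hexagons. Continuing, we obtain near $f$ a honeycomb
network of perfect hexagons with side 2, that is, the set $\{o^a=3\}$ for some $a$.

Hexagons with $o^a_g\in\{1,2\}$ are adjacent to the network, so they are not
perfect. A hexagon with $o^a_g=0$ is not perfect either, as it would be adjacent
to six bridges. Thus $k_g=o^a_g$. The rails are forced by Lemma
\ref{lem:count}(a), and the remaining sites form stars, which must be matched
internally.
\end{proof}

We fix $r$ so large that it also bounds the diameter of a tile, the length of
a translation needed to take one pattern to another, and the ranges in
\eqref{eq:defect} and in Theorem \ref{thm:eff} below. Call $f$ \emph{good} if
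$\cD(f^{[10r]})=0$, and \emph{bad} otherwise. A good hexagon has a \emph{label}
$a$ given by Lemma \ref{lem:crystal}(b). The pattern is determined by its values
on a ball of radius 9. Therefore adjacent good hexagons have the same label,
and if $f$ is good with label $a$ then the state follows $a$ on $f^{[9r]}$. Define
the following projections in $\cC$:
\[
G^a_f=\one\{f\text{ is good with label }a\},\qquad
b_f=1-\sum_aG^a_f,\qquad \Theta_{fg}=1-\sum_aG^a_fG^a_g .
\]
The first two are supported in $f^{[11r]}$.

\subsection{Main results for the dimer model}

An \emph{interaction} is a translation-covariant family of operators $\Phi_Z$,
indexed by connected sets $Z\subset\TT_L$ containing their supports. We use the
same letter for its sum, and put
\[
\|\Phi\|_\lambda=\sum_{Z\ni0}\e^{\lambda|Z|}\|\Phi_Z\| .
\]
We write $\Phi=O(\eps^k)$ if for each fixed $\lambda$ we have
$\|\Phi\|_\lambda\le C_\lambda\eps^k$ for $n\ge n_0(\lambda)$. \emph{Finite range}
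means that $|Z|$ is bounded by an absolute constant.

\begin{theorem}[Effective Hamiltonian]\label{thm:eff}
There are numbers $t=6\eps^2+O(\eps^3)$ and
$\kappa=\frac{100}3\eps^4+O(\eps^5)$, and anti-self-adjoint finite-range
interactions $S,S'=O(\eps)$, such that with $U=\e^{S'}\e^S$ the operator
$UWHW^*U^*$ equals, up to an additive constant,
\be\label{eq:K}
K=\sum_f(\cD_f+A_f)+R .
\ee
Here $R=O(\eps^5)$ is a self-adjoint interaction, and the $A_f$ are
translation-covariant self-adjoint operators, supported in $f^{[r]}$, with
\be\label{eq:form}
-C\eps\,\cD(f^{[r]})\le A_f\le C\eps\,\cD(f^{[r]}).
\ee
\end{theorem}

\begin{theorem}[Long-range order in the dimer model]\label{thm:peierls}
There is an absolute constant $\lambda_*$ with the following property. Let $K$
be of the form \eqref{eq:K}, with $t,\kappa,A_f$ as in Theorem \ref{thm:eff} and
$\|R\|_{\lambda_*}\le C_0\eps^5$. If $n$ is large enough in terms of $C_0$, then
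every ground state $\psi$ of $K$ satisfies
\[
\av{\Theta_{fg}}_\psi\le C\eps\qquad\text{for all }f,g\in\TT_L,
\]
where $C$ depends only on $C_0$.
\end{theorem}

\subsection{From the dimer model to the spin system}

We regard a state $\om$ of the spin system as a state of the enlarged system,
and write $\hat\om=\om(W^*\cdot W)$. This also makes sense in infinite volume,
because $W$ has finite depth.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that
\be\label{eq:key}
\hat\om(\Theta_{fg})\le C\eps\qquad\text{for all }f,g
\ee
whenever $\om$ is a ground state on a torus or a translation-invariant ground
state in infinite volume. The support of $\Theta_{fg}$ has bounded cardinality,
so $\|U^*\Theta_{fg}U-\Theta_{fg}\|\le C\eps$. The case of the torus thus follows
from Theorems \ref{thm:eff} and \ref{thm:peierls}.

In infinite volume, fix $f,g$, and consider on a large torus
\[
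H_\theta=H-\theta\,W^*\Xi W,\qquad \Xi=\sum_{v\in\TT_L}\Theta_{f+v,g+v}.
\]
By \eqref{eq:ad} below, $\|\theta\,U\Xi U^*\|_{\lambda_*}\le\eps^5$ for some $\theta>0$
depending on $n,f,g$ but not on $L$. Theorem \ref{thm:peierls} then applies to
the transform of $H_\theta$. Evaluating $H_\theta$ in one of its ground states gives
\[
\inf\spec H_\theta\ge\inf\spec H-C\theta\eps L^2 .
\]
On the other hand, $\om$ has minimal energy per site, so its restriction to an
$L\times L$ rhombus is a trial state for $H_\theta$ with energy
$\inf\spec H-\theta L^2\hat\om(\Theta_{fg})+o(L^2)$. Letting $L\to\infty$ proves
\eqref{eq:key}.

By \eqref{eq:WQ} we have $\|WO_fW^*-k_f\|\le C\eps$, and $k_fG^a_f=o^a_fG^a_f$. Also
$0\le G^a_f-G^a_fG^a_g\le\Theta_{fg}$. Hence \eqref{eq:key} gives
\[
\hat\om(G^a_f)=\hat\om(G^a_0)+O(\eps),\qquad
\om(O_fO_g)=\sum_a\hat\om(G^a_0)\,o^a_fo^a_g+O(\eps),\qquad
\sum_a\hat\om(G^a_0)=1+O(\eps).
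\]
If $\om$ is translation-invariant, then $\hat\om(G^a_0)=\hat\om(G^{a+v}_v)$, so all
twelve weights equal $\frac1{12}+O(\eps)$. This proves Part 1.

For Part 2, let $\om$ be an $\LL$-ergodic ground state. The average of its twelve
translates is a translation-invariant ground state, so $\om$ satisfies
\eqref{eq:key} with $12C$ in place of $C$. Take $f=0$ and average over $g\in\LL$.
Ergodicity gives $\sum_a\hat\om(G^a_0)^2\ge1-O(\eps)$, so $\hat\om(G^a_0)=1-O(\eps)$
for exactly one $a$. By \eqref{eq:key}, $\hat\om(G^a_f)=1-O(\eps)$ for all $f$, and
so $\om(O_f)=o^a_f+O(\eps)$. If $e$ is an edge of $f$ and $o^a_f=3$, then
$G^a_fN_eG^a_f=\frac12G^a_f$, and Cauchy--Schwarz gives
$\om(Q_e)=\frac12+O(\sqrt\eps)$. The $\LL$-invariant ground states form a non-empty
compact face of the set of $\LL$-invariant states, so an ergodic one exists.
Its translates realize all twelve patterns.

For Part 3, suppose that $\om$ is periodic and clustering, and invariant under
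some $u\notin\LL$. Let $\bar\om$ be the average of its translates, and let
$v\to\infty$ through periods of $\om$ belonging to $\LL$. By clustering,
$\bar\om(O_0O_v)-\bar\om(O_0O_{u+v})\to0$. But by \eqref{eq:lro} this difference is
\[
\frac1{24}\sum_a(o^a_0-o^a_u)^2+O(\eps)\ge\frac1{24}-O(\eps),
\]
a contradiction for large $n$.
\end{proof}

\section{The effective Hamiltonian}\label{sec:eff}

We prove Theorem \ref{thm:eff} by two transformations. The first makes the
Hamiltonian conserve the number of dimers, and the second makes it conserve
the resonance energy $T$, in both cases up to small errors.

\subsection{Basic tools}

Assign to a commutator of two terms the union of their supports. Summing over
overlapping supports gives
$\|[S,\Phi]\|_\lambda\le\frac4{\e\mu}\|S\|_{\lambda+\mu}\|\Phi\|_{\lambda+\mu}$ for
$\mu>0$. Iterating with $\mu=1/k$, as in \cite{ADHH}, we obtain
\be\label{eq:ad}
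\frac1{k!}\|\ad_S^k\Phi\|_\lambda\le(4\|S\|_{\lambda+1})^k\,\|\Phi\|_{\lambda+1}.
\ee
So conjugation by $\e^S$ with $S=O(\eps)$ preserves each class $O(\eps^q)$, and
its Taylor series can be truncated with the expected error.

Let $K_0$ be $-N$ or $-T$. It is a sum of commuting local terms with integer
spectrum. Hence a local operator $B$ is the sum of boundedly many local operators
\[
B^{(m)}=\frac1{2\pi}\int_0^{2\pi}\e^{-im\theta}\,\e^{i\theta K_0}B\e^{-i\theta K_0}\,d\theta,
\qquad\text{which satisfy }[K_0,B^{(m)}]=mB^{(m)}.
\]

\begin{lemma}\label{lem:sw}
Let $V=O(\eps)$ be a self-adjoint finite-range interaction, and fix $q\ge1$.
There are finite-range interactions $S=-S^*$ and $\bar V=\bar V^*$, both
$O(\eps)$, such that
\[
\e^S(K_0+V)\e^{-S}=K_0+\bar V+O(\eps^{q+1})
\]
and each term of $\bar V$ commutes with $K_0$. Both are linear combinations, with
universal coefficients, of the $V^{(m)}$ and their nested commutators. For $q=2$,
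\be\label{eq:second}
\bar V=V^{(0)}+\sum_{m>0}\frac1m\,[V^{(m)},V^{(-m)}].
\ee
\end{lemma}

\begin{proof}
Take $S=S_1+\dots+S_q$, with $S_i$ of degree $i$ in $V$. Given
$S_1,\dots,S_{i-1}$, let $B_i$ be the part of degree $i$ in the conjugate of
$K_0+V$ by $\exp(S_1+\dots+S_{i-1})$, and put $S_i=\sum_{m\ne0}B_i^{(m)}/m$. Then
$[S_i,K_0]=B_i^{(0)}-B_i$, so the claim holds with $\bar V=\sum_iB^{(0)}_i$. The
error is bounded by \eqref{eq:ad}.
\end{proof}

We will use two kinds of error terms. An interaction is of the \emph{first
kind} if it is self-adjoint, of finite range and $O(\eps)$, and each term
annihilates all vectors with no monomer within a bounded distance. It is of
the \emph{second kind} if it is self-adjoint, of finite range and $O(\eps^3)$,
and each term annihilates all vectors with no monomer and with $\sigma_g=0$
within a bounded distance. If $A=A^*$ annihilates the range of a projection
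$\Pi$, then $\pm A\le\|A\|(1-\Pi)$. Since $t$ will be of order $\eps^2$, terms of
both kinds satisfy \eqref{eq:form}.

We also need to know the short cycles. If two consecutive edges of a cycle of
length at least 4 lie in one triangle, replace them by the third edge, and
repeat. The result corresponds to a cycle in the honeycomb lattice formed by
the triangles, where the shortest cycles surround one face (length 6) or two
faces (length 10). Thus there are no 4-cycles, and every 6-cycle is a hexagon.
An 8-cycle goes \emph{around} a hexagon $f$, visiting its six sites and two of
its tips. A 10-cycle either goes around a hexagon in the same way, with four
tips, or consists of the other ten sites of the two hexagons through a site
$x$. The last kind can be flipped only if $x$ is a monomer. We put
\[
Y_f=\sum_{\cyc\text{ an 8-cycle around }f}Y_\cyc .
\]

\subsection{Linked clusters}

Apply Lemma \ref{lem:sw} with $K_0=-N$, $V=WHW^*+N$ and $q=4$. This is allowed
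by \eqref{eq:WQ}, and it defines $S$ and $\bar V$. For a set $F$ of edges, let
$H_F,N_F,W_F,\bar V_F$ be defined in the same way using only the edges of $F$.
We view $F$ as a graph whose sites are the endpoints of its edges.

Since $[N,X_e]=X_e$, taking the component $B^{(m)}$ of a polynomial $B$ in the
letters $X_e,X_e^*$ just selects the words in which the starred letters
outnumber the others by $m$. So $\bar V_F$ is a non-commutative polynomial in
these letters, with real coefficients not depending on $n$. Setting
$X_e=X_e^*=0$ in it gives $\bar V_{F\setminus\{e\}}$. Let $w_F$ be the sum of the
words in $\bar V_F$ which use every edge of $F$. Then
\be\label{eq:mobius}
\bar V_F=\sum_{F'\subset F}w_{F'},\qquad
w_F=\sum_{F'\subset F}(-1)^{|F\setminus F'|}\,\bar V_{F'} .
\ee
The operator $\bar V_F$ is additive over unions of graphs with disjoint sites,
because it is made of nested commutators. It is also a sum of terms each
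depending on $F$ only within a ball of bounded radius. By \eqref{eq:mobius},
$w_F=0$ unless $F$ is connected and of bounded size. Moreover $w_F$ is
self-adjoint, commutes with $N_F$, and has norm $O(\eps)$. It vanishes if $F$ is
a single edge.

\begin{lemma}[Power counting]\label{lem:power}
Let $F$ be connected with $2j$ sites, and let $M,M'$ be perfect matchings of $F$
such that $M\cup M'$ has $c$ components. Then
\[
\bra{M'}w_F\ket M=O(\eps^{j+c-2}).
\]
If $F$ is not bipartite, the bound improves to $O(\eps^{j+c-1})$.
\end{lemma}

\begin{proof}
Apply a word of $w_F$ to $\ket M$, letter by letter. By \eqref{eq:switch}, the
vector at each stage is zero or a multiple of a product over a pairing of the
sites, each pair being in a state $d_e$ or a singlet. A letter either preserves
the pairing, or performs a switch and contributes a factor $\pm\eps$. After a
letter $X_e$ or $X_e^*$, the edge $e$ is one of the pairs. So a word with non-zero
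matrix element contributes $\pm\eps^q$, and yields pairings
$M=\pi_0,\dots,\pi_q=M'$, related by switches, whose union contains $F$.

Let $c_i$ be the number of components of $\pi_0\cup\pi_i$, and $h_i$ that of
$\pi_0\cup\dots\cup\pi_i$. If a switch involves two components of the latter
graph, then $c_i$ and $h_i$ both decrease by one. Otherwise $h_i$ is unchanged and
$c_i$ increases by at most one. So $c_i-2h_i$ increases by at most one per step.
It goes from $-j$ to $c-2$, whence $q\ge j+c-2$.

In case of equality, every switch either joins two components or splits a
cycle of $\pi_0\cup\pi_i$ in two. Both operations keep
$\pi_0\cup\dots\cup\pi_i$ bipartite. In the first case, exchange the colours on
one of the two components if necessary. In the second, each new pair joins the
ends of an existing path of odd length. Hence $F$ is bipartite.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $F$ be a cycle of length $2j$. The two lowest eigenvalues of $H_F$ differ by
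$12\eps^2+O(\eps^3)$ if $j=3$, and by $40\eps^3+O(\eps^4)$ if $j=4$.
\end{lemma}

\begin{proof}
Exactly two eigenvalues are $-j+O(\eps)$, by the analogue of \eqref{eq:WQ} for
$F$, and the others are larger. Applying $J$ on alternate sites reduces the
symplectic case to the orthogonal one. The products of singlets over pairings
$\pi$ are linearly independent for large $n$, since their Gram matrix tends to
the identity. On their span,
\[
H_F\,\pi=-\nu(\pi)\,\pi-\eps\sum_{e\in F\setminus\pi}\pi^e,
\]
where $\nu(\pi)=|\pi\cap F|$ and $\pi^e$ is the result of the switch creating $e$.

Rotation by one step exchanges the two perfect matchings $M,M'$ of $F$, so we
may apply non-degenerate perturbation theory to $M\pm M'$. At least $j-1$
switches are needed to pass from $M$ to $M'$. The two series therefore first
differ at order $j-1$, by $2\eps^{j-1}\sum\prod(j-\nu(\pi))^{-1}$. Here the sum is
over shortest sequences of switches, each of which uses an edge of $M'$, and
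the product is over the intermediate pairings.

For $j=3$ there are $3\cdot2$ sequences, each of weight 1. For $j=4$ there are
four first steps, with denominator 1, then three second steps, with
denominators $1,2,1$, and two last steps. The sum is
$4\cdot(1+\frac12+1)\cdot2=20$.
\end{proof}

For a hexagon $f$ with perfect matchings $M,M'$, let
$I_f=\ket M\bra M-\ket{M'}\bra{M'}$.

\begin{proposition}\label{prop:first}
Up to a constant, an interaction of the first kind, and an error $O(\eps^5)$,
\be\label{eq:first}
\e^SWHW^*\e^{-S}=\tfrac12\sM+t\Big(-T+\eta\sum_fY_f+V''\Big).
\ee
Here $t=6\eps^2+O(\eps^3)$ and $\eta=20\eps^3/t$. The interaction $V''$ is a linear
combination, with coefficients $O(\eps^2)$, of the operators $P_f-T_f$ and $I_f$
and of flips of 8- and 10-cycles around hexagons.
\end{proposition}

\begin{proof}
We have $-N=\frac12\sM+\text{const}$, so it remains to analyse $\bar V=\sum_Fw_F$.
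Let $\Pi_F$ project on the span of the perfect matchings of $F$. It is a
spectral projection of $N_F$, so it commutes with $w_F$. If a site of $F$ is
covered by a dimer not in $F$, then every word of $w_F$ gives zero. Hence the
operators $w_F(1-\Pi_F)$ are of the first kind, and we need only the matrix
elements in Lemma \ref{lem:power}.

\emph{The clusters.} If $M=M'$, the exponent in that lemma is $2j-2$. If $M$
and $M'$ differ on one cycle of length $2k$, it is $2j-k-1$. If they differ on
more cycles, it is at least 6. By the list of short cycles, all matrix
elements are $O(\eps^5)$ except the following.
\begin{center}
\begin{tabular}{llc}
graph $F$ & matrix element & bound\\ \hline
path on 4 sites & diagonal & $\eps^2$\\
triangle with a pendant edge & diagonal & $\eps^3$\\
path on 6 sites; the tree $E_6$; hexagon & diagonal & $\eps^4$\\
hexagon & flip & $\eps^2$\\
hexagon with a tail of length 2 & flip of the hexagon & $\eps^4$\\
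8-cycle & flip & $\eps^3$\\
8-cycle with chords; 10-cycle & flip of the cycle & $\eps^4$
\end{tabular}
\end{center}
Here $E_6$ is a path on five sites with a pendant edge at its middle. For the
fifth row, note that the tips of a hexagon are not adjacent to each other, and
that joining a tip to both its neighbours on the hexagon creates a triangle.

\emph{The coefficients.} A priori these depend on the order of the gates in
$W$. However, $H_F$ is unitarily equivalent to $-N_F+\bar V_F+O(\eps^5)$. So its
eigenvalues near $-j$ are, up to $O(\eps^5)$, those of $-j+\bar V_F$ on the range
of $\Pi_F$. These eigenvalues depend only on the isomorphism class of $F$.

The two paths, the triangle with a pendant edge, and $E_6$ each have a unique
perfect matching. By \eqref{eq:mobius} and induction on $|F|$, the diagonal
element of $w_F$ for these four types depends only on the type, up to $O(\eps^5)$.

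The hexagon, the hexagon with a tail, and the 8-cycle each have two perfect
matchings, so that $\bar V_F$ gives a real symmetric $2\times2$ matrix. Its diagonal
entries differ by $O(\eps^4)$. Indeed, the only larger contributions come from
paths on four sites, and for either matching there is one such path for each
unused edge. Consequently the splitting of the eigenvalues is twice the modulus
of the off-diagonal entry, up to $O(\eps^5)$.

By Lemma \ref{lem:ring} we can now choose the signs of the flips so that an
8-cycle contributes $(20\eps^3+O(\eps^4))Y_\cyc$, and a hexagon contributes
\[
-t_0T_f+\alpha P_f+\zeta I_f,\qquad t_0=6\eps^2+O(\eps^3),\quad\alpha,\zeta=O(\eps^4).
\]
These three numbers do not depend on $f$, by translation invariance. Comparing
splittings again, a hexagon $f$ with a tail ending in the edge $e$ contributes
$-t_1T_fN_e+O(\eps^5)$, where $t_1=O(\eps^4)$ is the same for all tails.

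\emph{Summation.} Away from monomers, each tip of a perfect hexagon lies on a
dimer, which can be joined to the hexagon in two ways. So the tails contribute
$-12t_1T_f$, up to terms of the first kind. We put $t=t_0+12t_1-\alpha$, and write
$\alpha P_f=\alpha T_f+\alpha(P_f-T_f)$.

It remains to show that the four diagonal types contribute only a constant and
terms of the first kind. Away from monomers, the copies of each type which are
perfectly matched by dimers can be counted as follows.
\begin{itemize}[leftmargin=*]
\item Each edge which is not a dimer is the middle edge of one path on four sites.
\item Each dimer lies in the triangle of one triangle with a pendant edge.
\item Each dimer is the middle edge of $3\cdot3-1=8$ paths on six sites. One
choice is excluded because its two sites have a common neighbour, and no other
is, because there are no 4-cycles.
\item A site $x$ is the centre of $3-N_e-N_{e'}$ copies of $E_6$, where $e,e'$ are the
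edges opposite to $x$ in its two triangles. Each edge is opposite to one site.
\end{itemize}
Each of these local counts sums to an affine function of $N$, and hence of
$\sM$. As $O(\eps^2)\,\sM$ is of the first kind, this completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eff}}

We now take $K_0=-T$. Fix a hexagon and a large constant radius, and call the
hexagons within that radius \emph{near}. Let $\Pi$ be the projection on the
vectors with no monomer and with $\sigma_h=0$ on all near hexagons $h$. The
hexagons and operators considered below lie well inside this ball.

\begin{lemma}\label{lem:flips}
For an 8- or 10-cycle $\cyc$ around a hexagon, and for hexagons $f,g$, we have
\[
\Pi Y_\cyc\Pi=0,\qquad [-T,Y_f]\,\Pi=2Y_f\Pi,\qquad
\Pi Y_gY_f\Pi=\one\{f=g\}\,\one\{p_f=2\}\,\Pi .
\]
\end{lemma}

\begin{proof}
Vectors in the range of $\Pi$ are combinations of matchings in which every near
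hexagon is perfect or has $k_h=p_h$. Call a hexagon \emph{notched} if it carries
exactly two dimers, on edges which are not opposite. By Lemma
\ref{lem:count}(a), no near hexagon is notched in these matchings.

Suppose that a cycle $\cyc$ around $f$ can be flipped in such a matching. Then
$k_f=2$ if $\cyc$ has length 8, and $k_f=1$ if it has length 10. So $f$ has a
perfect neighbour $h$. The common site $x$ of $f$ and $h$ is matched to one of its
two neighbours on $h$, and this dimer belongs to $\cyc$. The other neighbour is a
tip of $f$ which is not matched to $f$, so it does not lie on $\cyc$. Thus the flip
removes one dimer from $h$ and adds none. In other words,
\be\label{eq:notch}
\text{the flip makes every perfect neighbour of $f$ notched.}
\ee
This proves the first identity.

For the other two we may assume that $f$ is a bridge, since otherwise $Y_f$ gives
zero. Exactly one 8-cycle around $f$ can be flipped, both before and after the
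flip, namely the one through the two tips which are matched to $f$. This proves
the third identity for $g=f$. If $g\ne f$, one of the two perfect neighbours of $f$
is at distance at least 2 from $g$. Cycles around $g$ are disjoint from it, so it
remains notched, and the result is orthogonal to the range of $\Pi$.

Finally, $Y_f$ commutes with $T_h$ unless $h\in f^{[1]}$. Before the flip, two of these
seven hexagons have $T_h=1$ and the others have $T_h=0$. After the flip none of them
is perfect. For the two perfect ones this is \eqref{eq:notch}, and $f$ still
carries two dimers. The other four are not bridges, by Lemma
\ref{lem:count}(b), so each carried one dimer, and the flip adds at most one.
This proves the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Apply Lemma \ref{lem:sw} with $K_0=-T$, $q=2$ and the perturbation
$V'=\eta\sum_fY_f+V''=O(\eps)$. Call the resulting interactions $S'$ and $\bar V'$.
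After multiplication by $t$ the error is $O(\eps^5)$.

All terms of $T$ and $V'$ commute with every $m_x$, and hence so do the terms of
$S'$ and $\bar V'$. Therefore conjugation by $\e^{S'}$ fixes $\sM$. It also takes an
interaction of the first kind to another one plus $O(\eps^5)$, as we see by
truncating the commutator series.

Let $B$ be a local operator commuting with every $m_x$, and let
$\Sigma=\sum_{h\text{ near}}\hat\sigma_h$. By \eqref{eq:Tsum}, we may replace $-T$ by
$\Sigma$ in the definition of $B^{(m)}$. On the subspace with no monomer on the near
hexagons, $\Sigma$ is a sum of non-negative terms and $\Pi$ projects on its kernel. Hence
\be\label{eq:proj}
B^{(m)}\Pi=\one\{\Sigma=m\}B\Pi,\qquad\text{and in particular}\qquad
B^{(0)}\Pi=\Pi B\Pi .
\ee

We apply this to \eqref{eq:second}. Every term $B$ of $V'$ has $\Pi B\Pi=0$. For the
flips this is Lemma \ref{lem:flips}. For $P_f-T_f$ and $I_f$ it holds because
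$T_f\Pi=P_f\Pi$ and $T_fI_fT_f=-I_f$. So $t\,V'^{(0)}$ is of the second kind.

In the quadratic part of \eqref{eq:second}, terms involving $V''$ are $O(\eps^3)$.
The rest is $\eta^2$ times the sum, over $f,g$ at bounded distance, of
\[
B_{fg}=\sum_{m>0}\frac1m\,[Y_f^{(m)},Y_g^{(-m)}],\qquad B_{fg}^*=B_{gf}=B_{gf}^{(0)}.
\]
By \eqref{eq:proj} and Lemma \ref{lem:flips}, $Y_f^{(m)}\Pi$ equals $Y_f\Pi$ for $m=2$ and
vanishes otherwise. Therefore
\[
B_{fg}\Pi=\Pi B_{fg}\Pi=-\tfrac12\,\Pi Y_gY_f\Pi
=-\tfrac12\,\one\{f=g\}\,\one\{p_f=2\}\,\Pi .
\]
Put $\kappa=\frac12t\eta^2=\frac{100}3\eps^4+O(\eps^5)$. We have shown that, up to a
constant, terms of the two kinds, and $O(\eps^5)$,
\be\label{eq:almost}
UWHW^*U^*=\tfrac12\sM-tT-\kappa\sum_f\one\{p_f=2\}.
\ee
Each bridge has two perfect neighbours, so
\[
\sum_f\one\{p_f=2\}=\frac12\sum_fP_f\beta_f
=\frac16\Big(N-\sum_fz_f\Big)-\frac12\sum_fP_f(3-\beta_f).
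\]
Away from monomers, $\hat\sigma_f=\sigma_f$ and $P_f(3-\beta_f)=\delta_f$. Also
$\kappa\sum_fz_f$ is of the second kind. Together with \eqref{eq:Tsum}, this shows
that the right side of \eqref{eq:almost} equals $\sum_f\cD_f$ up to a constant and
terms of the two kinds. We collect the latter into the $A_f$.
\end{proof}

\section{Long-range order in the dimer model}\label{sec:peierls}

Let $K$ be as in Theorem \ref{thm:peierls} and let $E_0=\inf\spec K$. From now on we
use only the form of $K$, Lemma \ref{lem:crystal}, and the fact that every non-zero
eigenvalue of $\cD_f$ is at least $\eps^4$. We regard $\cD_f$ and $A_f$ as having
support $f^{[r]}$.

\subsection{Contours and repair}

The main step is the following energy inequality.

\begin{proposition}[Repair]\label{prop:repair}
For every non-empty connected set $\cA\subset\TT_L$ and every unit vector $\phi$,
\[
\av{\cD(\cA^{[14r]})}_\phi\le C\big(\av K_\phi-E_0\big)+C\eps^5|\cA| .
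\]
\end{proposition}

To prove it we measure the bad hexagons attached to $\cA$, and then remove them.
Call a connected set $\gamma$ \emph{admissible} if $\cO\cap\partial\gamma$ is connected
for every component $\cO$ of its complement. In the infinite triangular lattice
every connected set is admissible, because the triangles generate the cycle
space; see \cite{Timar}. Lifting to the plane shows that a connected set
$\gamma\subset\TT_L$ is admissible in two cases: if $|\gamma|<L/2$, and if $\gamma$ contains
a \emph{frame}, by which we mean the union of two closed straight lines in the
directions $\mathbf a_1,\mathbf a_2$.

\begin{lemma}[The repair map]\label{lem:map}
Let $\gamma$ be admissible, and let $\rho$ be a state in which every hexagon of
$\partial\gamma$ is good and has a definite label. Then
\[
\rho(\cD(\gamma))\le\rho(K)-E_0+C\eps\,\rho(\cD(\gamma^{[14r]}))+C\eps^5|\gamma| .
\]
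\end{lemma}

\begin{proof}
For each component $\cO$ of the complement of $\gamma$, the hexagons of
$\cO\cap\partial\gamma$ have a common label $a_\cO$. Hence $\rho$ follows $a_\cO$ on
$\cO\cap\gamma^{[9r]}$. Let $\Lambda_\cO$ be the union of the tiles of $a_\cO$ contained
in $\cO\setminus\gamma^{[r]}$. Choose a translation of length at most $r$ taking the
pattern $a_\cO$ to the pattern $0$, and let $\Lambda'_\cO$ be the image of $\Lambda_\cO$.

Both $\Lambda_\cO$ and $\Lambda'_\cO$ are contained in $\cO$, and both contain all sites of
$\cO\setminus\gamma^{[3r]}$. In particular the sets $\Lambda'_\cO$ are disjoint, and they are
unions of tiles of the pattern $0$. Define the \emph{repaired state} $\rho'$ as
follows. Take the marginal of $\rho$ on $\bigcup_\cO\Lambda_\cO$, and move each $\Lambda_\cO$
to $\Lambda'_\cO$. On every remaining tile of the pattern $0$, put a fixed unit vector
from its subspace. Then $\rho'$ follows the pattern $0$ on $\gamma^{[8r]}$.

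By translation covariance, the terms of $K$ supported in a single $\Lambda_\cO$
contribute exactly as much to $\rho(K)$ as those supported in a single $\Lambda'_\cO$
contribute to $\rho'(K)$. Supports are connected, so in both states all the other
terms meet $\gamma^{[3r]}$. We bound these.

In $\rho'$, the remaining $\cD_f$ and $A_f$ have expectation zero, by Lemma
\ref{lem:crystal}(a) and \eqref{eq:form}. In $\rho$, the remaining $\cD_f$ are
non-negative and include all those with $f\in\gamma$, while the remaining $A_f$
contribute at most $C\eps\,\rho(\cD(\gamma^{[5r]}))$ in absolute value. In either state
the remaining terms of $R$ contribute at most $C\eps^5|\gamma|$. The claim follows
from $\rho'(K)\ge E_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:repair}]
Fix a frame meeting $\cA$. For a connected set $Z\supset\cA$, let $\cl_0(Z)$ be the
union of $Z$ and all components of bad hexagons which meet $Z^{[1]}$. Put
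$\cl(Z)=\cl_0(Z)$ if this set has fewer than $L/2$ elements, and otherwise let
$\cl(Z)$ be the result of applying $\cl_0$ to the union of $Z$ and the frame. Then
$\cl(Z)$ is admissible and its boundary is good.

Every bad hexagon in $\cl(Z)$ is within distance $10r$ of some $f$ with $\cD_f\neq0$. A
shortest path to $f$ is bad, so $f\in\cl(Z)$. The frame has fewer than $2L$
elements, and it is added only when $|\cl_0(Z)|\ge L/2$. Therefore
\be\label{eq:size}
|\cl(Z)|\le C\big(|Z|+\eps^{-4}\cD(\cl(Z))\big).
\ee

Define random sets by $\Gamma_0=\cA$ and $\Gamma_{k+1}=\cl(\Gamma_k^{[14r]})$. Fix $k\ge1$. Let
$E_i\in\cC$ be the projections corresponding to the possible values of $\Gamma_k$
together with the labels on $\partial\Gamma_k$, and let $\gamma_i$ be the value of $\Gamma_k$
on $E_i$. The construction of $\Gamma_k$ inspects only hexagons in $\Gamma_k^{[1]}$, so $E_i$
is supported in $\gamma_i^{[12r]}$.

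We first bound the energy cost of measuring $i$. Let $B$ be a term of $K$ with
support $Z$, let $\mathcal I$ be the set of $i$ for which $Z$ meets $\gamma_i^{[12r]}$, and put
$E=\sum_{i\in\mathcal I}E_i$. Since $B$ commutes with $E_i$ for $i\notin\mathcal I$,
\[
B-\sum_iE_iBE_i=EBE-\sum_{i\in\mathcal I}E_iBE_i .
\]
This vanishes if $B=\cD_f$. Its expectation in $\phi$ is at most $2\|R_Z\|\av E_\phi$ in
absolute value if $B=R_Z$, and at most $C\eps\av{E\,\cD(f^{[r]})}_\phi$ if $B=A_f$. Summing
over all terms,
\[
\sum_i\av{E_iKE_i}_\phi\le\av K_\phi+C\eps\av{\cD(\Gamma_k^{[14r]})}_\phi
+C\eps^5\av{|\Gamma_k|}_\phi .
\]

Now apply Lemma \ref{lem:map} to each normalized vector $E_i\phi/\|E_i\phi\|$, and average
over $i$. Write
\[
\cE=\av K_\phi-E_0,\qquad d_k=\av{\cD(\Gamma_k)}_\phi,\qquad v_k=\eps^4\av{|\Gamma_k|}_\phi .
\]
Using also \eqref{eq:size}, we obtain a constant $C_1\ge1$ such that for all $k\ge1$,
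\[
d_k\le\cE+C_1\eps(d_{k+1}+v_k),\qquad v_k\le C_1(v_{k-1}+d_k).
\]
Let $d=\sum_{k\ge1}(2C_1)^{-k}d_k$ and $v=\sum_{k\ge1}(2C_1)^{-k}v_k$. Both are finite,
because the torus is. The second inequality gives $v\le v_0+2C_1d$. The first then gives
\[
d\le\cE+C_1\eps(2C_1d+v)\le\cE+C_1\eps(4C_1d+v_0).
\]
For small $\eps$ it follows that $d\le2\cE+2C_1\eps v_0$. Since $\cA^{[14r]}\subset\Gamma_1$,
$d_1\le2C_1d$ and $v_0=\eps^4|\cA|$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:peierls}}

Let $\psi$ be a normalized ground state of $K$.

\begin{lemma}[Peierls bound]\label{lem:peierls}
For every non-empty connected set $\cA\subset\TT_L$,
\[
\Big\langle\prod_{f\in\cA}b_f\Big\rangle_\psi\le C\eps\,\e^{-4|\cA|}.
\]
\end{lemma}

\begin{proof}
Let $B=\sum_{f\in\cA}b_f$. For $0\le\lambda\le5$ put $\Omega=\e^{\lambda B/2}$ and
$\phi=\Omega\psi/\|\Omega\psi\|$. Then $\Omega K\Omega^{-1}\phi=E_0\phi$, so
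\be\label{eq:agmon}
\av K_\phi-E_0=\av{K-\Omega K\Omega^{-1}}_\phi .
\ee
The terms $\cD_f$ commute with $\Omega$, as do all terms whose support avoids
$\cA^{[11r]}$. A term with support $Z$ fails to commute with at most $c|Z|$ of the $b_f$,
where $c$ is the size of a ball of radius $11r$. Conjugating it by $\Omega$ thus
multiplies its norm by at most $\e^{3c|Z|}$. We take $\lambda_*=3c$. Then $R$
contributes at most $C\eps^5|\cA|$ to \eqref{eq:agmon}.

By \eqref{eq:form} we can write $A_f=\Delta^{1/2}A'_f\Delta^{1/2}$, where
$\Delta=\cD(f^{[r]})$, and where $A'_f$ is supported in $f^{[2r]}$ with $\|A'_f\|\le C\eps$.
As $\Delta$ commutes with $\Omega$, the contribution of $A_f$ is at most $C\eps\av\Delta_\phi$.
Altogether,
\[
\av K_\phi-E_0\le C\eps\av{\cD(\cA^{[14r]})}_\phi+C\eps^5|\cA| .
\]
Insert this into Proposition \ref{prop:repair}. For small $\eps$ the first term on
the right can be absorbed, and we get $\av{\cD(\cA^{[14r]})}_\phi\le C\eps^5|\cA|$. Since
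$B\le C\eps^{-4}\cD(\cA^{[10r]})$, it follows that $\av B_\phi\le C\eps|\cA|$.

In terms of $\chi(\lambda)=\av{\e^{\lambda B}}_\psi$, this says that $\chi'\le C\eps|\cA|\,\chi$ on
$[0,5]$. As $\chi(0)=1$, for small $\eps$ we get $\chi(5)\le\e^{|\cA|}$, and so
\[
|\cA|\,\e^{5|\cA|}\Big\langle\prod_{f\in\cA}b_f\Big\rangle_\psi\le\chi'(5)\le C\eps|\cA|\,\e^{|\cA|}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peierls}]
We claim that if $\Theta_{fg}=1$, then some component $\cA$ of bad hexagons lies within
distance $2|\cA|$ of $\{f,g\}$. Suppose not. Then $f$ and $g$ are good. Every bad
component has fewer than $L/2$ elements, since the torus has diameter at most $L$,
and none surrounds $f$ or $g$. Each has a connected exterior boundary consisting of
good hexagons. We can therefore divert a path from $f$ to $g$ around each bad
component which it meets, and obtain a good path. So $f$ and $g$ have the same
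label, and $\Theta_{fg}=0$.

At most $(6\e)^m\le\e^{3m}$ connected sets of size $m$ contain a given hexagon. By
Lemma \ref{lem:peierls},
\[
\av{\Theta_{fg}}_\psi\le\sum_{m\ge1}Cm^2\,\e^{3m}\cdot C\eps\,\e^{-4m}\le C\eps .\qedhere
\]
\end{proof}

\end{document}
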